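\documentclass[12pt,letterpaper]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Recursive Utility with Unbounded Consumption:\\
A Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Montrucchio and Stanca on the
existence, uniqueness and global attractivity of recursive utility with
unbounded consumption. One inequality and Banach's contraction principle
yield all three conclusions, for elasticities of intertemporal substitution
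both below and above one. The certainty equivalent need only be monotone and
subhomogeneous. Order concavity, order continuity, integrability of
consumption, and the additional growth bound imposed at high elasticity are
all unnecessary. The argument also provides a geometric rate of convergence
and a necessary and sufficient condition for existence. As an application, we
obtain uniqueness among all utilities comparable to consumption in the
rare-disaster economy, where it had been established only among separable
ones.
\end{abstract}

\section{Introduction}

A recursive utility is defined implicitly. Its value today combines current
consumption with a certainty equivalent of its value tomorrow, and a model
built on it has definite predictions only if this equation selects one
process. In macro-finance the question has to be answered for consumption
that is unbounded, and often for certainty equivalents that are not
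expectations.

Montrucchio and Stanca~\cite{MS} answer it for CES and Cobb--Douglas
aggregators. Their main result says that, under a condition on
certainty-equivalent consumption growth, exactly one recursive utility is
comparable to consumption, and that iteration converges to it. In the CES
case, they obtain existence by monotone iteration in a weighted $L^1$ space.
Uniqueness comes from the lower-perimeter theorem of Marinacci and
Montrucchio~\cite{MM19} for order concave operators, and attractivity from a
further comparison argument. Low and high elasticities of intertemporal
substitution (EIS) are handled separately.

This note replaces these steps with a single one. Raised to the CES exponent
$r$, utility is the sum of a consumption term and a continuation term.
Whatever the sign of $r$, the continuation term passes on a relative error in
future utility without enlarging it, while the consumption term carries no
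error. The growth condition keeps the share of the consumption term away from
zero. Relative errors therefore shrink by a fixed factor, and Banach's theorem
applies. The entire proof occupies Appendices~\ref{pf:key} and~\ref{pf:main},
and it uses no result on ordered spaces.

Since the proof needs fewer hypotheses, it gives a stronger theorem. In
particular, uniqueness in the class of processes comparable to consumption
turns out to depend neither on concavity nor on any growth condition. This
settles a case left undecided in~\cite{MS}, the rare-disaster economy with
EIS above one.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the
results and compares them with those of~\cite{MS}. Section~\ref{sec:app}
treats Markov economies, and Section~\ref{sec:conc} concludes. All proofs are
in Appendix~\ref{sec:appendix}.

\paragraph{Related literature.}

The metric we use is due to Thompson~\cite{Thompson}, as is the idea of
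applying Banach's theorem in it to monotone operators. Marinacci and
Montrucchio~\cite{MM10} brought it to recursive utility with subhomogeneous
certainty equivalents. Their class of Thompson aggregators does not contain
the CES aggregator with $r<0$.

Two recent arguments are closest to ours. The first is a remark
in~\cite[Section~4.2]{MS}, which outlines a contraction proof in Thompson's
metric for the reduced equation of separable Markov utilities, with $0<r<1$
and a concave operator. The second is that of Ja\'skiewicz and
Nowak~\cite{JN}, who study CES dynamic programs with either sign of $r$ and
with rewards bounded above and away from zero. They prove existence by
monotone iteration, and uniqueness by deriving a strong form of
subhomogeneity from the shape of the aggregator. Lemma~\ref{lem:key} draws on
the same source of contraction. Here the estimate is combined with the growth
condition to cover unbounded consumption, and it delivers existence as well,
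with no continuity hypothesis.

That adding a fixed positive term contracts Thompson's metric on bounded sets
is also known elsewhere; see Lee and Lim~\cite{LL} for positive definite
matrices, and Piotrowski and Cavalcante~\cite{PC} for positive concave maps in
finite dimension. Zhai and Anderson~\cite{ZA} solve related equations
involving a sum of monotone operators, one of them subhomogeneous. Passing to
the $r$-th power of utility is standard, and appears
in~\cite[Section~3.6]{MS}. Our contribution is to show that these familiar
devices suffice for the whole theorem.

Finally, Borovi\v{c}ka and Stachurski~\cite{BS} and Stachurski, Wilms and
Zhang~\cite{SWZ} characterize existence for Epstein--Zin preferences on
compact state spaces by a spectral radius. Proposition~\ref{prop:exact} is
less explicit than their criterion, but it requires neither compactness nor a
Markov structure.

\section{Mathematical preliminaries}\label{sec:prelim}

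\paragraph{Stochastic processes.}

We work on a filtered probability space with dates $t=0,1,2,\dots$. The
finite-valued adapted processes that are nonnegative form the set $L_+$, and
the strictly positive ones the set $L_{++}$. Algebraic operations act date by
date and state by state. Inequalities hold almost surely at every date, and
$\sup$ and $\inf$ denote essential bounds over dates and states. One may
instead read all of these pointwise, as in~\cite[Section~4]{MS}; the proofs do
not change. For $\delta\in(0,1)$, the space $L^1(\delta)$ has norm
$\|X\|=\sum_t\delta^t\,\mathbb{E}|X_t|$.

The processes comparable to $Z\in L_{++}$ form the cone
\[
\K(Z)=\{X\in L_{++}:\ \lambda^{-1}Z\le X\le\lambda Z
\text{ for some scalar }\lambda\ge1\},
\]
on which Thompson's metric is
\[
d(X,Y)=\sup\,\lvert\log(X/Y)\rvert .
\]
The map $X\mapsto\log(X/Z)$ is an isometry of $\K(Z)$ onto the bounded adapted
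processes with the supremum norm. Hence $\K(Z)$ is complete, whether or not
$Z$ is bounded.

We shall use Banach's theorem in the following form. If a self-map $F$ of a
nonempty complete metric space satisfies $d(FX,FY)\le q\,d(X,Y)$ for some
$q<1$ and all $X,Y$, then it has exactly one fixed point $U$, and
$d(F^nX,U)\le q^n d(X,U)$ for all $X$ and $n$.

\paragraph{Aggregators.}

Let $0<\beta<1$. The CES aggregator with exponent $r\neq0$ is
\[
W(x,y)=\big((1-\beta)x^r+\beta y^r\big)^{1/r}.
\]
For $r<1$ its EIS is $1/(1-r)$. When $r<0$ we set $0^r=\infty$ and $W(x,0)=0$.
The Cobb--Douglas aggregator is $W(x,y)=x^\alpha y^\beta$ with $\alpha>0$; unit
EIS corresponds to $\alpha=1-\beta$.

\paragraph{Certainty equivalents.}

A certainty equivalent is a map $\M$ with values in $L_+$, whose domain
contains the cone under discussion. Throughout, we assume that

\smallskip
(i) $\M$ is \emph{monotone}: $X\le Y$ implies $\M X\le\M Y$;

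(ii) $\M$ is \emph{subhomogeneous}: $\M(\lambda X)\le\lambda\M X$ for scalars
$\lambda\ge1$.

\smallskip\noindent
Together they give, for $\lambda\ge 1$,
\begin{equation}\label{eq:M}
X\le\lambda Y\quad\Longrightarrow\quad\M X\le\lambda\,\M Y .
\end{equation}
Examples include the Epstein--Zin operator
$\M_t(X)=(\mathbb{E}_tX_{t+1}^s)^{1/s}$ for any $s\ne0$, smooth ambiguity with
power functions, and multiple priors. Conditional quantiles and weighted
averages of worst-case and best-case expectations also qualify, although they
are in general not concave.

\paragraph{Recursive utility.}

Fix a consumption process $C\in L_{++}$. A recursive utility is a fixed point
of $\T X=W(C,\M X)$. In the CES case,
\begin{equation}\label{eq:T}
(\T X)^r=(1-\beta)C^r+\beta(\M X)^r .
\end{equation}
We measure the adjusted growth of $Z\in\K(C)$ by
\[
\theta(Z)=\sup\,\beta\left(\frac{\M Z}{Z}\right)^{r}\in[0,\infty].
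\]

\section{Existence and uniqueness}\label{sec:main}

We begin with the CES aggregator, for both signs of $r$ at once. We then turn
to unit EIS, attractivity and non-existence.

\subsection{Low and high EIS: $r\neq0$}

The following lemma contains the one estimate that is needed.

\begin{lemma}\label{lem:key}
Let $r\neq0$, $X,Y\in\K(C)$ and $\lambda\ge1$, and suppose that
$X^r\le\lambda Y^r$. Then:

a) $(\M X)^r\le\lambda(\M Y)^r$;

b) if $(\T X)^r\le bC^r$ for a scalar $b$, then
$(\T X)^r\le\lambda^{q}(\T Y)^r$, where $q=1-(1-\beta)/b$.
\end{lemma}

The number $q$ acts as a discount factor. It bounds the share of the
continuation term in~\eqref{eq:T}, and that share is the elasticity of current
utility with respect to the certainty equivalent. We can now state the main
result.

\begin{proposition}\label{prop:main}
Let $r\neq0$ and $\theta(C)<1$. Then $\T$ maps $\K(C)$ into itself and has
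exactly one fixed point $U$ in $\K(C)$. Moreover, let $X\in\K(C)$ and
\[
b\ge\max\left\{1,\ \frac{1-\beta}{1-\theta(C)},\ \sup\,(X/C)^r\right\},
\qquad q=1-\frac{1-\beta}{b}.
\]
Then $\T X$ lies between $(1-\beta)^{1/r}C$ and $b^{1/r}C$, and
\begin{equation}\label{eq:rate}
d(\T^nX,U)\le q^n\,d(X,U)\qquad\text{for all }n\ge0 .
\end{equation}
\end{proposition}

The hypothesis $\theta(C)<1$ is precisely the existence condition
of~\cite{MS}. Indeed, it reads
\[
\inf\frac{\M C}{C}>\beta^{1/|r|}\quad\text{if }r<0,
\qquad\qquad
\sup\frac{\M C}{C}<\beta^{-1/r}\quad\text{if }r>0 .
\]
Thus Proposition~\ref{prop:main} contains the existence and uniqueness results
in Propositions~3--6 of~\cite{MS}, with the greatest and least fixed points
found there both equal to $U$. Four of their hypotheses have been dropped:
$C\in L^1(\delta)$, $\sigma$-order continuity of $\M$, order concavity of
$\M$, and, for $r>0$, the bound $\inf\M C/C>0$.

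Growth need not be measured along $C$ itself. If any comparable process is
allowed as the yardstick, the condition becomes necessary too.

\begin{proposition}\label{prop:exact}
Let $r\neq0$. The operator $\T$ has a fixed point in $\K(C)$ if and only if
$\theta(Z)<1$ for some $Z\in\K(C)$. In that case $\T$ maps $\K(C)$ into
itself, the fixed point $U$ is unique in $\K(C)$, and every $X\in\K(C)$
satisfies~\eqref{eq:rate} for some $q<1$.
\end{proposition}

Economically, adjusted growth may exceed one in some periods if other periods
make up for it. For instance, let $\M_t(X)=X_{t+1}$ in a deterministic economy
where $\beta(C_{t+1}/C_t)^r$ equals $2$ at even dates and $1/8$ at odd dates.
Then $\theta(C)=2$. Yet $\theta(Z)=1/2$ if we take $Z_t^r=4C_t^r$ at even
dates and $Z_t=C_t$ at odd dates.

\subsection{Unit EIS and the Cobb--Douglas case}

With a Cobb--Douglas aggregator the elasticity is the constant $\beta$, so
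that $\T$ contracts on a whole cone. The underlying inequality is the one
already used for uniqueness in~\cite{MS}.

\begin{proposition}\label{prop:cd}
Let $\T X=C^\alpha(\M X)^\beta$ and $Z\in L_{++}$. Then $\T$ has a fixed point
in $\K(Z)$ if and only if
\begin{equation}\label{eq:cd}
\M Z\in\K\big(C^{-\alpha/\beta}Z^{1/\beta}\big).
\end{equation}
In that case $\T$ maps $\K(Z)$ into itself, the fixed point $U$ is unique in
$\K(Z)$, and every $X\in\K(Z)$ satisfies~\eqref{eq:rate} with $q=\beta$.
\end{proposition}

This contains Proposition~11 of~\cite{MS} and, for $Z=C$, their
Proposition~9. Again, neither order continuity nor integrability is required.

\subsection{Attractivity}

Convergence in the metric $d$ is uniform convergence of relative errors. It is
stronger than the two modes of convergence in Proposition~12 of~\cite{MS}.

\begin{proposition}\label{prop:attr}
Let $U$, $X$ and $q$ be as in Proposition~\ref{prop:main}, \ref{prop:exact}
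or~\ref{prop:cd}, and put $\varepsilon_n=\exp\big(q^nd(X,U)\big)-1$. Then
\[
|\T^nX-U|\le\varepsilon_nU,\qquad\varepsilon_n\downarrow0 .
\]
If $C\in L^1(\delta)$ (or $Z\in L^1(\delta)$ in Proposition~\ref{prop:cd}),
then $\T^nX$ converges to $U$ in $L^1(\delta)$, both in order and in norm.
\end{proposition}

\subsection{Non-existence}

For completeness, we record Propositions~13 and~14 of~\cite{MS} in a form that
covers both signs of $r$. The reasoning here is essentially theirs.

\begin{proposition}\label{prop:non}
Let $r\neq0$.

a) If $\theta(C)=\infty$, then $\T$ has no fixed point in $\K(C)$.

b) If $\M$ is positively homogeneous and $\beta(\M C/C)^r\ge1$, then $\T$ has
no fixed point in $L_{++}$, and for $r>0$ none in $L_+$.
\end{proposition}

\section{Application to macroeconomics}\label{sec:app}

\subsection{Markov economies}

Let $(z_t)$ be a Markov state. A process $X$ is \emph{separable} if
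$X_t=\varphi(z_t)C_t$ for a Borel function $\varphi$ that does not depend on
$t$. In the economies of~\cite[Section~4]{MS}, the process $\M X$ is separable
whenever $X\in\K(C)$ is.

\begin{proposition}\label{prop:sep}
Let $r\neq0$, and suppose that $\M X$ is separable for every separable
$X\in\K(C)$. Then every fixed point of $\T$ in $\K(C)$ is separable.
\end{proposition}

Hence nothing in $\K(C)$ is lost by restricting attention to separable
utilities.

\subsection{Epstein--Zin with rare disasters}

Consider the economy of~\cite[Section~4.6]{MS}, in which
\[
\log\frac{C_{t+1}}{C_t}
=\nu_g+\nu_jj_{t+1}+\sigma_j\sqrt{j_{t+1}}\,\eta_{t+1}
+\sigma\varepsilon_{t+1}.
\]
The disaster intensity $H_t\ge0$ is an unbounded Markov process. Given the
information at date $t$, the variables $j_{t+1}$, $\eta_{t+1}$,
$\varepsilon_{t+1}$ and $H_{t+1}$ are independent. The first is Poisson with
mean $H_t$, and the next two are standard normal. For the Epstein--Zin
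certainty equivalent, the normal and Poisson moment generating functions give,
as in~\cite{MS},
\[
\frac{\M_t(C)}{C_t}=\exp\left(\nu_g+\tfrac12s\sigma^2+A_sH_t\right),
\qquad
A_s=\frac{\exp\left(s\nu_j+\tfrac12s^2\sigma_j^2\right)-1}{s}.
\]
Their calibration has $\beta=0.9992$, $r=9/19$, $\nu_g=0.0015$, $s=-2.78$ and
$\nu_j=-0.30$. Since $s$ and $\nu_j$ are negative, so is $A_s$. It follows
that $\inf\M C/C=0$, which is why the uniqueness question in $\K(C)$ is left
open in~\cite{MS}. On the other hand,
\[
\log\theta(C)\le\log\beta+r\nu_g<-0.0008+0.00072<0 .
\]
By Propositions~\ref{prop:main} and~\ref{prop:sep}, this economy has exactly
one recursive utility in $\K(C)$. It is of the form $\varphi(H_t)C_t$, and
iteration converges to it geometrically from every point of $\K(C)$.

\section{Concluding remarks}\label{sec:conc}

Among processes comparable to consumption, a CES or Cobb--Douglas recursion
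with a monotone and subhomogeneous certainty equivalent has at most one
solution. The reason is the weight that the aggregator gives to current
consumption, and the curvature of the certainty equivalent plays no part.
Growth conditions matter only for existence.

Comparability itself cannot be dispensed with. As noted in~\cite{MS}, when
$C=1$ and $\M_t(X)=X_{t+1}$, the process $U_t=(1+A\beta^{-t})^{1/r}$ solves
the recursion for every $A\ge0$. Our argument also leaves open their question
about long-run risk models with non-unit EIS, whose solutions must be sought
outside $\K(C)$.

\appendix

\section{Appendix}\label{sec:appendix}

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:key}}\label{pf:key}

a) The hypothesis says that $X\le\lambda^{1/r}Y$ if $r>0$, and that
$Y\le\lambda^{1/|r|}X$ if $r<0$. Apply~\eqref{eq:M} and raise both sides to
the power $r$.

b) Let $w=1-(1-\beta)C^r/(\T X)^r$ be the share of the continuation term
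in~\eqref{eq:T}, so that $0\le w\le q$. By a) and the weighted
arithmetic--geometric mean inequality,
\[
\frac{(\T Y)^r}{(\T X)^r}
\ \ge\ \frac{(1-\beta)C^r+\lambda^{-1}\beta(\M X)^r}{(\T X)^r}
\ =\ (1-w)+w\lambda^{-1}
\ \ge\ \lambda^{-w}\ \ge\ \lambda^{-q}.
\]
This is the claim.\done

\subsubsection{Proof of Proposition~\ref{prop:main}}\label{pf:main}

Write $\theta=\theta(C)$. For $b\ge\max\{1,(1-\beta)/(1-\theta)\}$, let
\[
D_b=\{X\in\K(C):X^r\le bC^r\}.
\]
This set contains $C$ and is closed in $\K(C)$, hence complete. If $X\in D_b$,
then~\eqref{eq:T} and Lemma~\ref{lem:key}a) with $Y=C$ give
\[
(1-\beta)C^r\le(\T X)^r\le(1-\beta+\theta b)\,C^r\le bC^r ,
\]
so $\T$ maps $D_b$ into itself.

For $X,Y\in D_b$ put $\lambda=e^{|r|d(X,Y)}$, so that
$\lambda^{-1}\le(X/Y)^r\le\lambda$. Applying Lemma~\ref{lem:key}b) to $(X,Y)$
and to $(Y,X)$ yields $\lambda^{-q}\le(\T X/\T Y)^r\le\lambda^q$, that is,
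\[
d(\T X,\T Y)\le q\,d(X,Y).
\]
By Banach's theorem, $\T$ has exactly one fixed point in $D_b$,
and~\eqref{eq:rate} holds on $D_b$. The sets $D_b$ increase with $b$ and cover
$\K(C)$. The fixed point is therefore the same for all $b$, and it is the only
one in $\K(C)$.\done

\subsubsection{Proof of Proposition~\ref{prop:exact}}

If $U\in\K(C)$ is a fixed point, then~\eqref{eq:T} gives
$\theta(U)=1-(1-\beta)\inf(C/U)^r<1$.

Conversely, let $Z\in\K(C)$ and $\theta=\theta(Z)<1$. Choose $k\ge1$ with
$k^{-1}\le(Z/C)^r\le k$. For $b\ge\max\{1,k(1-\beta)/(1-\theta)\}$, consider
the closed set $D_b=\{X\in\K(C):X^r\le bZ^r\}$, which contains $Z$. For
$X\in D_b$, Lemma~\ref{lem:key}a) with $Y=Z$ gives
\[
(1-\beta)C^r\le(\T X)^r\le\big(k(1-\beta)+\theta b\big)Z^r\le bZ^r\le bk\,C^r .
\]
Thus $\T$ maps $D_b$ into itself, and Lemma~\ref{lem:key}b) applies on $D_b$
with $q=1-(1-\beta)/(bk)$. The last paragraph of the previous proof now
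applies word for word.\done

\subsubsection{Proof of Proposition~\ref{prop:cd}}

For $X,Y\in\K(Z)$ and $\lambda=e^{d(X,Y)}$, property~\eqref{eq:M} gives
\begin{equation}\label{eq:cdineq}
\lambda^{-\beta}\,\T Y\le\T X\le\lambda^{\beta}\,\T Y .
\end{equation}
Condition~\eqref{eq:cd} says that $\T Z\in\K(Z)$. If it holds,
then~\eqref{eq:cdineq} with $Y=Z$ shows that $\T$ maps $\K(Z)$ into itself.
By~\eqref{eq:cdineq} again, $\T$ is a contraction of modulus $\beta$, and
Banach's theorem applies. Conversely, if $U\in\K(Z)$ is a fixed point,
then~\eqref{eq:cdineq} with $X=Z$ and $Y=U$ gives $\T Z\in\K(U)=\K(Z)$.\done

\subsubsection{Proof of Proposition~\ref{prop:attr}}

By~\eqref{eq:rate},
\[
1-\varepsilon_n\le(1+\varepsilon_n)^{-1}\le\frac{\T^nX}{U}\le1+\varepsilon_n,
\]
which is the stated bound. Under the integrability hypothesis $U\in
L^1(\delta)$, because $U$ is at most a multiple of $C$ (or of $Z$). Hence
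$\varepsilon_nU\downarrow0$ in $L^1(\delta)$, which gives order convergence,
and $\|\T^nX-U\|\le\varepsilon_n\|U\|\to0$.\done

\subsubsection{Proof of Proposition~\ref{prop:non}}

a) Let $U\in\K(C)$ be a fixed point and $\lambda=e^{|r|d(U,C)}$. By
Lemma~\ref{lem:key}a) and~\eqref{eq:T},
$\beta(\M C)^r\le\lambda\beta(\M U)^r\le\lambda U^r\le\lambda^2C^r$, so
$\theta(C)<\infty$.

b) Let $U\in L_{++}$ be a fixed point. By~\eqref{eq:T},
$U^r\ge(1-\beta)C^r$. Whenever $U^r\ge cC^r$ with $c>0$, monotonicity and
homogeneity give $\beta(\M U)^r\ge c\beta(\M C)^r\ge cC^r$, and so
$U^r\ge(1-\beta+c)C^r$. By induction $U^r\ge n(1-\beta)C^r$ for every $n$,
which is impossible. If $r>0$, then~\eqref{eq:T} shows that every fixed point
in $L_+$ belongs to $L_{++}$.\done

\subsubsection{Proof of Proposition~\ref{prop:sep}}

Let $U\in\K(C)$ be a fixed point. By Proposition~\ref{prop:exact}, the
iterates $\T^nC$ stay in $\K(C)$ and $d(\T^nC,U)\to0$. Since $W$ is positively
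homogeneous, $\T$ preserves separability on $\K(C)$. Hence
$(\T^nC)_t=\varphi_n(z_t)C_t$ for Borel functions $\varphi_n$, and
$U_t=\varphi(z_t)C_t$ with $\varphi=\limsup_n\varphi_n$.\done

\end{document}
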